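\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\psl}{\mathrm{PSL}_2(\bR)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sys}{\operatorname{sys}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
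\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Universality theorems of the Selberg zeta functions\\ for generic hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronin's universality theorem has been carried over to Selberg zeta functions by
Drungilas--Garunk\v{s}tis--Ka\v{c}\.{e}nas, Mishou and Hashimoto. Their results concern
arithmetic groups, and the widest strip obtained is $5/6<\Re s<1$.
We show that generic surfaces are universal almost up to the critical line.
For every $\alpha>0$, the Selberg zeta function of almost every closed hyperbolic surface with
sufficiently few short loops is universal in $1/2+\alpha<\Re s<1$. This also holds jointly for
several surfaces, and with shifts restricted to $[T,T+T^{\alpha}]$. In particular, a
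Weil--Petersson random surface of genus $g$ is universal in $1/2+(\log g)^{-1/15}<\Re s<1$ with
probability tending to one. We also prove a universality theorem at every large height $t$, in which
the shift is fixed and the surface moves by at most $t^{-1+\alpha}$.
\end{abstract}

\section{Introduction}

\subsection{Universality theorem}

Let $D$ be an open vertical strip. We call $(K,f)$ an {\it admissible pair} in $D$ if $K\subset D$ is
compact with connected complement, and $f$ is continuous and without zeros on $K$ and analytic in its
interior. A function $Z(s)$ is {\it universal} in $D$ if
\[
\liminf_{T\to\infty}\frac1T\,\mu\Big\{\tau\in[0,T]\ \Big|\ \max_{s\in K}|Z(s+i\tau)-f(s)|<\epsilon\Big\}>0
\]
for every admissible pair and every $\epsilon>0$, where $\mu$ is the Lebesgue measure.
The subject begins with the following theorem.

\begin{thm}[Voronin \cite{Vo}, 1975; Bagchi \cite{Ba}, 1981]
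The Riemann zeta function is universal in $\{\frac12<\Re s<1\}$.
\end{thm}

Its proof uses the linear independence of the logarithms of the primes, and a mean value estimate
which shows that large primes usually contribute little. For other zeta functions, the mean value
estimate is normally what limits the width of the strip; see the survey \cite{Ma}.

\subsection{Universality theorem of the Selberg zeta function}

Let $\bH$ be the upper half plane with the hyperbolic distance $d$, and let $\Gamma\subset\psl$ be a
discrete group such that $X=\Gamma\backslash\bH$ has finite area. Write $\Prim(\Gamma)$ for the set of
primitive hyperbolic conjugacy classes and $\ell_\gamma=\ell_\gamma(X)$ for the length of the closed
geodesic of $\gamma$. The Selberg zeta function is the meromorphic continuation of
\[
Z_X(s):=\prod_{\gamma\in\Prim(\Gamma)}\prod_{n\ge0}\big(1-e^{-(s+n)\ell_\gamma}\big),\qquad \Re s>1 .
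\]
Its zeros in $\Re s>\frac12$ are finitely many real numbers $s_j\le1$, one of which is $1$, and the
prime geodesic theorem reads
\begin{equation}\label{pgt}
\#\{\gamma\in\Prim(\Gamma)\mid e^{\ell_\gamma}\le x\}=\sum_{1/2<s_j\le1}\mathrm{li}(x^{s_j})+O(x^{3/4})
\end{equation}
(see \cite{He}). For closed $X$, Weyl's law shows that the gaps between the zeros on
$\Re s=\frac12$ tend to zero, so a strip of universality cannot cross that line.

Although the Riemann hypothesis essentially holds for $Z_X$, this function has order two, and the known
strips are far from the critical line. Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas \cite{DGK} treated
the modular group; with the exponent $\frac{25}{36}$ in its prime geodesic theorem, their strip is
$\{\frac{61}{72}<\Re s<1\}$. Mishou \cite{Mis} proved joint universality for principal congruence
subgroups in the same strip. The strongest result that we know of is the following.

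\begin{thm}[Hashimoto \cite{Ha}, 2023]
Let $\Gamma$ have finite index in the modular group, or in the group of norm one units of a maximal
order of an indefinite quaternion division algebra over $\mathbb{Q}$. Then $Z_X$ is universal in
$\{\frac56<\Re s<1\}$.
\end{thm}

Hashimoto also proved joint universality in this strip for congruence subgroups under a condition on
their trace sets. All three works rely on the traces being integers. This also limits their method. The
lengths up to $L$ then take only $O(e^{L/2})$ values, so by \eqref{pgt} the sum of the squares of the
terms of the Dirichlet series of $\log Z_X(s)$ diverges for $\Re s<\frac34$.

\subsection{Main results}

From now on $X$ is a closed oriented hyperbolic surface of genus $g\ge2$, regarded as a point of the
Teichm\"uller space $\cT_g$. Volumes and the words ``almost every'' refer to the Weil--Petersson
measure. Put
\[
m_X(R):=\max_{z,w\in\bH}\#\{\gamma\in\Gamma\mid d(z,\gamma w)\le R\}.
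\]
For $0<\eta<1$, we say that $X$ is {\it $\eta$-sparse} if
\begin{equation}\label{sparse}
m_X(R)\le e^{\eta R}\qquad\text{for some } R\ge1/\eta .
\end{equation}
For example, this holds if the systole $\sys(X)$ exceeds $2/\eta$. By residual finiteness, every closed
surface therefore has a finite cover all of whose small deformations are $\eta$-sparse.

In the next two theorems, $c_0>0$ is an absolute constant and
$D_\alpha:=\{\frac12+\alpha<\Re s<1\}$.

\begin{thm}\label{thm1}
Let $0<\alpha<\frac12$. For almost every $c_0\alpha^{14}$-sparse surface $X$, the function $Z_X$ is
universal in $D_\alpha$.

More generally, almost every tuple $(X_1,\dots,X_r)\in\cT_{g_1}\times\dots\times\cT_{g_r}$ of
$c_0\alpha^{14}$-sparse surfaces has the following property. For all admissible pairs $(K_j,f_j)$ in
$D_\alpha$, all $\alpha\le\theta\le1$ and all $\epsilon>0$,
\[
\liminf_{T\to\infty}\frac1{T^\theta}\,\mu\Big\{\tau\in[T,T+T^\theta]\ \Big|\
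\max_{1\le j\le r}\max_{s\in K_j}|Z_{X_j}(s+i\tau)-f_j(s)|<\epsilon\Big\}>0 .
\]
\end{thm}

\begin{cor}\label{cor}
Choose $X$ from the moduli space of genus $g$ according to the Weil--Petersson probability measure.
With probability tending to $1$ as $g\to\infty$, the function $Z_X$ is universal in
$\{\frac12+(\log g)^{-1/15}<\Re s<1\}$.
\end{cor}

In the second theorem there is no average over the shift. Let $B(X,\varrho)\subset\cT_g$ be the
Weil--Petersson ball with center $X$ and radius $\varrho$.

\begin{thm}\label{thm2}
Let $0<\alpha<\frac12$. Almost every $c_0\alpha^{14}$-sparse surface $X$ has the following property.
For every admissible pair $(K,f)$ in $D_\alpha$ and every $\epsilon>0$,
\[
\liminf_{t\to\infty}\frac{\vol\{X'\in B(X,t^{\alpha-1})\mid \max_{s\in K}|Z_{X'}(s+it)-f(s)|<\epsilon\}}
{\vol B(X,t^{\alpha-1})}>0 .
\]
\end{thm}

We do not obtain the whole strip $\{\frac12<\Re s<1\}$ for a fixed surface. Nor do the theorems apply to
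any prescribed surface, such as an arithmetic one.

The closest analogue that we know of is the work of Andersson and S\"odergren \cite{AS} on Epstein zeta
functions, which gives universality for almost every lattice, and in the lattice variable as the
dimension grows. Sums over closed geodesics have been averaged over moduli space, as $g\to\infty$, by
Wu--Xue \cite{WX} and Rudnick \cite{Ru2}, among others. Here the genus is fixed while the height and
the lengths tend to infinity.

The main step is Proposition \ref{energy}. It says that the differentials $d\ell_\gamma$ satisfy hardly
more approximate additive relations than the trivial ones. Integration by parts on $\cT_g$ then gives
nearly square-root cancellation in $\sum e^{-it\ell_\gamma}$. The proof borrows three ideas. Cutting an
orbit into pieces to produce bilinear forms goes back to Dolgopyat \cite{Do} and Bourgain--Dyatlov
\cite{BD}. Our induction on scales follows the broad--narrow argument of Bourgain--Guth \cite{BG}. The
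bound for a norm by non-backtracking paths is a form of the trace method for random matrices.

Section 2 gives an approximation theorem which does not need linearly independent exponents, and
Section 3 an explicit formula. Proposition \ref{energy} is proved in Section 4, and the theorems in
Sections 5 and 6.

\section{Generalized Dirichlet series}

Let $(\lambda_\gamma)_{\gamma\in\cC}$ be a family of positive numbers with finitely many members below
any bound, and let $a_\gamma>0$. Let $\Lambda\subset\bR$ be the group generated by the $\lambda_\gamma$,
with the discrete topology, and let $\Omega$ be its character group, with the Haar probability measure.
Fix $\sigma_1<1$ and assume the following.
\begin{itemize}
\item[(A)] $\cC$ is divided into {\it blocks} $b$ such that $\Lambda=\bigoplus_b\Lambda_b$, where
$\Lambda_b$ is generated by the $\lambda_\gamma$ with $\gamma\in b$.
\item[(B)] $\sum_b\big(\sum_{\gamma\in b}a_\gamma e^{-\sigma_1\lambda_\gamma}\big)^2<\infty$.
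\item[(C)] For every sufficiently small $\delta>0$, we have
$\sum_{|\lambda_\gamma-L|\le e^{-\delta L}}a_\gamma\ge e^{(1-2\delta)L}$ for all large real $L$.
\end{itemize}
Condition (C) plays the role of the packing condition of \cite{DGK}. Let $U$ be an open rectangle whose
closure lies in $\{\sigma_1<\Re s<1\}$, and let $\cH$ be the Hilbert space of square integrable analytic
functions on $U$. Polynomials are dense in $\cH$, and convergence in $\cH$ implies locally uniform
convergence. Put
\[
F_b(\omega):=\sum_{\gamma\in b}a_\gamma\,\omega(\lambda_\gamma)e^{-s\lambda_\gamma}\in\cH
\qquad(\omega\in\Omega).
\]
The next proposition adapts the Hilbert space argument of Voronin and Bagchi to blocks.

\begin{prop}\label{support}
(1) The series $F:=\sum_bF_b$ converges in $L^2(\Omega;\cH)$. If the functions $w_Y:\cC\to[0,1]$ have
finite support and tend to $1$ pointwise as $Y\to\infty$, then
$\sum_\gamma w_Y(\gamma)a_\gamma\omega(\lambda_\gamma)e^{-s\lambda_\gamma}\to F$ in $L^2(\Omega;\cH)$.

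\noindent(2) Every non-empty open subset of $\cH$ contains $F$ with positive probability.
\end{prop}

\begin{proof}
By (A), $\Omega$ is the product of the character groups $\Omega_b$ of the $\Lambda_b$. The $F_b$ are
therefore independent, and they are continuous with mean zero. By (B), the numbers $M_b:=\max\|F_b\|$
satisfy $\sum M_b^2<\infty$. Now (1) follows from orthogonality and dominated convergence.

For (2), let $C_b\subset\cH$ be the set of the means of $F_b$ under all probability measures on
$\Omega_b$. It is convex and contains $0$. We claim that, for any finite set $B_0$ of blocks, the finite
sums $\sum_{b\notin B_0}y_b$ with $y_b\in C_b$ are dense in $\cH$. If not, the Hahn--Banach theorem
gives $0\ne h\in\cH$ such that
\[
S:=\sum_b\max_\omega\Re\la F_b(\omega),h\ra<\infty .
\]
Put $\rho(u):=\la e^{-su},h\ra$. This is an entire function of exponential type, and it is not zero
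because polynomials are dense. If $\varphi$ is a continuous positive definite function on $\bR$ with
$\varphi(0)=1$, then it is an average of the characters $\lambda\mapsto e^{it\lambda}$, and hence
\[
\Re\sum_b\sum_{\gamma\in b}a_\gamma\varphi(\lambda_\gamma)\rho(\lambda_\gamma)\le S
\]
whenever $\varphi$ has compact support. Let $L$ be large and
$\varphi_0(u):=\max(0,1-\frac12e^{\delta L}|u|)$. For $|\zeta|=1$, the function
\[
\varphi(u)=\varphi_0(u)+\tfrac12\zeta\varphi_0(u-L)+\tfrac12\bar\zeta\varphi_0(u+L)
\]
has a non-negative Fourier transform, and only its middle term can be non-zero at a point
$\lambda_\gamma$. Thus
\begin{equation}\label{bdd}
\Big|\sum_\gamma a_\gamma\varphi_0(\lambda_\gamma-L)\rho(\lambda_\gamma)\Big|\le2S .
\end{equation}
The Borel transform $\hat\rho(z)=\iint_U\overline{h(s)}(z+s)^{-1}d\sigma\,dt$ of $\rho$ is analytic
outside the closure of $-U$, and that of $\rho'$ is $z\hat\rho(z)-\rho(0)$. By P\'olya's theorem
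\cite[Ch.~5]{Bo}, the number $\kappa:=\limsup_{u\to+\infty}u^{-1}\log|\rho(u)|$ is the largest real part
of a point of the smallest convex compact set outside which $\hat\rho$ continues analytically.
Therefore $\kappa>-1$, and $\rho'(u)\ll e^{(\kappa+\delta/3)u}$ for $u>0$. Take $\delta<(1+\kappa)/3$
small, and let $L\to\infty$ along a sequence with $|\rho(L)|\ge e^{(\kappa-\delta/3)L}$. Then
$\rho(\lambda_\gamma)=(1+o(1))\rho(L)$ for all terms of \eqref{bdd}. By (C), the left side of
\eqref{bdd} is $\gg e^{(1+\kappa-3\delta)L}$. This contradiction proves the claim.

Now let $f\in\cH$ and $\epsilon>0$. Choose $B_0$ with $\sum_{b\notin B_0}M_b^2<\epsilon^2$, and fix the
coordinates of $\omega$ in $B_0$. The claim gives a finite set $B_1$ of further blocks, and probability
measures on their groups $\Omega_b$, such that the mean of $\sum_{b\in B_0\cup B_1}F_b$ is within
$\epsilon$ of $f$. Under the product of these measures the variance is less than $\epsilon^2$. So
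$\|\sum_{b\in B_0\cup B_1}F_b-f\|<2\epsilon$ at some point, and hence on a set of positive Haar measure.
The sum over the remaining blocks is independent of this event, and has norm at most $2\epsilon$ with
probability at least $\frac34$.
\end{proof}

We shall combine this with a standard fact on weak convergence.

\begin{lem}[{\cite[Theorems 2.1 and 3.2]{Bi}}]\label{weak}
Let $W_T$, $W_{T,Y}$, $F_Y$ and $F$ be random elements of a separable Hilbert space. Suppose that
$W_{T,Y}\to F_Y$ in law as $T\to\infty$ for each $Y$, that $F_Y\to F$ in law, and that
$\lim_{Y\to\infty}\limsup_{T\to\infty}\bE\|W_T-W_{T,Y}\|^2=0$. Then
$\liminf_{T\to\infty}\mathbb{P}(W_T\in O)\ge\mathbb{P}(F\in O)$ for every open set $O$.
\end{lem}

\section{Explicit formula for the Selberg zeta function}

Let $\cC$ be the set of non-trivial conjugacy classes of $\Gamma$. If $\gamma$ is the $j$-th power of a
primitive class, put $a_\gamma:=j^{-1}(1-e^{-\ell_\gamma})^{-1}$. Then
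\[
-\log Z_X(s)=\sum_{\gamma\in\cC}a_\gamma e^{-s\ell_\gamma}\qquad(\Re s>1).
\]
We write $s=\sigma+it$ and continue this branch to $\sigma>\frac12$, $t>0$. Fix a smooth function
$\psi\ge0$ supported in $[-1,1]$ with $\sum_{L\in\bZ}\psi(u-L)=1$. For integers $L\ge0$, define
\[
P_L(X,s):=\sum_{\gamma\in\cC}a_\gamma\psi(\ell_\gamma-L)e^{-s\ell_\gamma},\qquad
G_L(X,s):=e^{sL}P_L(X,s).
\]

\begin{lem}\label{explicit}
Let $A,\alpha>0$, and let $L,Y\ge2$ be integers. The following hold locally uniformly in $X$.

\noindent(1) For $0\le\sigma\le1$, we have $G_L(X,s)\ll(1+|t|)e^{L/2}+(1+|t|)^{-A}e^{L}$.

\noindent(2) For $\frac12+\alpha\le\sigma\le1$ and $t\ge1$, we have
\[
\log Z_X(s)+\sum_{L\le Y}P_L(X,s)\ll te^{-\alpha Y}+t^{-A}e^{Y}.
\]
\end{lem}

\begin{proof}
Let $\frac14+r_j^2$ be the eigenvalues of the Laplacian. For an even function $k\in C_c^\infty(\bR)$
with $\hat k(r)=\int k(u)e^{iru}du$, the Selberg trace formula \cite{He} is
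\[
\sum_{\gamma\in\cC}a_\gamma\ell_\gamma e^{-\ell_\gamma/2}k(\ell_\gamma)
=\sum_j\hat k(r_j)-(g-1)\int_\bR\hat k(r)\,r\tanh(\pi r)\,dr .
\]
For $k(u)=\psi(|u|-L)e^{(1/2-s)|u|}/|u|$, the left side is $P_L(X,s)$. Moreover
$\hat k(r)=\sum_\pm J_L(s-\frac12\pm ir)$, where
\[
J_L(z):=\int\psi(u-L)e^{-zu}\frac{du}u\ll e^{-L\Re z}(1+|z|)^{-A}
\]
for bounded $\Re z$ and any $A$. By Weyl's law, $O(1+r)$ of the $r_j$ lie in $[r,r+1]$, locally
uniformly in $X$. Hence, for $0\le\sigma\le2$,
\begin{equation}\label{PL}
P_L(X,s)=\sum_{1/2<s_j\le1}J_L(s-s_j)+R_L(s),\qquad R_L(s)\ll(1+|t|)e^{(1/2-\sigma)L},
\end{equation}
with $R_L$ entire. This gives (1).

For (2), sum \eqref{PL} over $L>Y$, first for $\sigma>1$. The sum of the $R_L$ is analytic for
$\frac12<\sigma<2$, and is $O(te^{-\alpha Y})$ in the stated range. Put $\Psi(u):=\sum_{L>Y}\psi(u-L)$.
The derivative of $\sum_{L>Y}J_L(z)$ is $-z^{-1}\int\Psi'(u)e^{-zu}du$. Since $\Psi'$ is supported in
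$[Y,Y+1]$, this continues to $\Im z>0$, and it is $O(e^{-Y\Re z}|z|^{-A})$ for $\Re z\ge-1$ and
$\Im z\ge1$. Integrating horizontally from $+\infty$ bounds the continuation of
$\sum_{L>Y}J_L(s-s_j)$ by $O(t^{-A}e^Y)$.
\end{proof}

\section{Variation of the length spectrum}

Fix $X$, let $V$ be the real tangent space of $\cT_g$ at $X$, and give $V$ and $V^*$ dual Euclidean
norms. This section is devoted to the following estimate for the differentials $d\ell_\gamma\in V^*$.

\begin{prop}\label{energy}
There is an absolute constant $c_1>0$ with the following property. Let $0<\beta<1$ and $k\ge1$, and let
$X$ be $c_1\beta^3k^{-2}$-sparse. Then, for $L\ge0$, the number of
$(\gamma_1,\dots,\gamma_{2k})\in\cC^{2k}$ with $|\ell_{\gamma_j}-L|\le2$ for all $j$ and
\[
\|d\ell_{\gamma_1}+\dots+d\ell_{\gamma_k}-d\ell_{\gamma_{k+1}}-\dots-d\ell_{\gamma_{2k}}\|\le e^{-\beta L}
\]
is $O_{X,\beta,k}(e^{(1+\beta)kL})$.
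\end{prop}

Throughout the section $X$ is $\eta$-sparse, $R$ is as in \eqref{sparse}, and $m:=m_X(R)$. Covering a
ball by unit balls, and considering the powers of a shortest closed geodesic, we find that
\begin{equation}\label{orbit}
\sum_{\gamma\in\Gamma,\ d(z,\gamma w)\ge u}e^{-2d(z,\gamma w)}\ll me^{-u}\quad(z,w\in\bH,\ u\ge0),
\qquad \sys(X)\ge\frac1m,
\end{equation}
with an absolute implied constant.

\subsection{Motion of the boundary}

We recall some facts from the Ahlfors--Bers theory \cite{AB,IT}. For a real M\"obius map $h$, put
$h^*\nu:=(\nu\circ h)\overline{h'}/h'$ if $\nu$ is a Beltrami coefficient, and
$h^*\phi:=(\phi\circ h)/h'$ if $\phi$ is a vector field. Let $\nu\in L^\infty(\bC)$ be
$\Gamma$-invariant with $\nu(\bar z)=\overline{\nu(z)}$. For small real $\tau$, let $f_\tau$ be the
quasiconformal map with coefficient $\tau\nu$ which fixes $0,1,\infty$. The Fuchsian groups
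$f_\tau\Gamma f_\tau^{-1}$ form a curve in $\cT_g$. Its tangent vector $\xi\in V$ satisfies
$\|\xi\|\ll_X\|\nu\|_\infty$, and every element of $V$ arises in this way. For $x\in\bR$, the derivative
\begin{equation}\label{AB}
\frac{d}{d\tau}f_\tau(x)\Big|_{\tau=0}
=-\frac1\pi\iint_\bC\nu(z)\Big(\frac1{z-x}-\frac x{z-1}+\frac{x-1}z\Big)dA(z)
\end{equation}
depends only on $\xi$; here $dA$ is the Euclidean area. We write it as $\la v(x),\xi\ra$. This defines a
map $v:\bR\to V^*$, and on bounded sets
\begin{equation}\label{loglip}
\|v(x)-v(y)\|\ll|x-y|\log(2+|x-y|^{-1}).
\end{equation}

For $u\in[0,1]$ and a scalar or vector valued function $\phi$, let $D_u\phi$ be $\phi(u)$ minus the value
at $u$ of the quadratic polynomial which agrees with $\phi$ at $2,3,4$. Applying $D_u$ to
$x\mapsto(z-x)^{-1}$ gives
\[
R_u(z):=\frac{(u-2)(u-3)(u-4)}{(z-u)(z-2)(z-3)(z-4)} .
\]
By an affine map we mean an increasing real affine map. For affine maps $A,A'$, put
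\[
\Gamma(A,A'):=\{h\in A^{-1}\Gamma A'\mid d(i,hi)\le R\}.
\]
This set has at most $m$ elements. Fix a real smooth function $\phi_0$ supported in $[-1,1]$ with
$\phi_0(0)=1$.

\begin{lem}\label{test}
Let $A$ be affine, $u_0\in[0,1]$, $M\ge2$ and $\phi(x):=\phi_0(M(x-u_0))$. There is $\xi\in V$ with
$\|\xi\|\ll_XmM^3$ such that, for every affine $A'$ and every $u\in[0,1]$,
\[
\la D_u(A'^*v),\xi\ra=\sum_{h\in\Gamma(A,A')}D_u(h^*\phi)+O(mM^3e^{-R/4}),
\qquad \la D_u(A'^*v),\xi\ra=O(mM^3).
\]
The constants in these two estimates are absolute.
\end{lem}

\begin{proof}
Take a fixed even smooth function $\chi_0$ supported in $[-1,1]$ and equal to $1$ near $0$, and put
\[
\Phi(x+iy):=\chi_0(y)\big(\phi(x)+iy\phi'(x)-\tfrac12y^2\phi''(x)\big),\qquad\nu_0:=\bar\partial\Phi .
\]
Then $\nu_0\ll M^3y^2$, and $\nu_0$ is supported in a fixed bounded set. So
$\nu_0(z)\ll M^3e^{-2d(i,z)}$ on $\bH$. By \eqref{orbit}, the Poincar\'e series
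$\nu:=\sum_{\gamma\in\Gamma}(A^{-1}\gamma)^*\nu_0$ is $O(mM^3)$. It is invariant and symmetric, and we
let $\xi$ be its tangent vector. By \eqref{AB},
\[
\la D_u(A'^*v),\xi\ra=-\frac1\pi\sum_{h\in A^{-1}\Gamma A'}\iint_\bC(h^*\nu_0)R_u\,dA .
\]
The field $h^*\Phi$ is smooth and $O(|z|^2)$ at infinity, and $\bar\partial(h^*\Phi)=h^*\nu_0$. By the
Cauchy--Pompeiu formula, the contribution of $h$ is $D_u(h^*\phi)$.

In the disc model, $R_u\,dz^2$ has four uniformly separated simple poles on the unit circle, with
bounded residues. Hence the integral of $|R_u|$ over $\bH$ is $O(1)$, and its integral over
$\{d(i,z)>R/2\}$ is $O(Re^{-R/2})=O(e^{-R/4})$. The first bound gives the second estimate of the lemma.
If $d(i,z)\le R/2$ and $h\notin\Gamma(A,A')$, then $d(i,hz)>R/2$. By \eqref{orbit}, the sum of
$|h^*\nu_0(z)|$ over $h\notin\Gamma(A,A')$ is thus $O(mM^3e^{-R/2})$ for such $z$, and it is $O(mM^3)$
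for all $z$. This gives the first estimate.
\end{proof}

\subsection{Linear relations among the vectors $v(x)$}

We show that the $p$-tuples on which $v$ satisfies a linear relation form a set of dimension not much
larger than $p/2$. Roughly speaking, a relation forces the points to be paired under $\Gamma$. We first
treat a single scale.

\begin{lem}\label{local}
There is an absolute constant $c_2>0$ with the following property. Let $p\ge1$, $0<\kappa<1$ and
$\eta\le c_2\kappa p^{-2}$. Then there are an integer $M\ge2$ and a number $\vartheta>0$ such that, for
all affine maps $A_1,\dots,A_p$ and all subspaces $W\subset V^*$ with $\dim W\le4p$, the set
\[
E:=\Big\{u\in[0,1]^p\ \Big|\ \dist\Big(\sum_{j=1}^pw_jD_{u_j}(A_j^*v),W\Big)\le\vartheta
\text{ for some real $w_j$ with }\tfrac12\le|w_j|\le1\Big\}
\]
meets at most $M^{(1/2+\kappa)p}$ of the $M^p$ grid cubes of side $1/M$.
\end{lem}

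\begin{proof}
The letter $C$ denotes absolute constants. Put $M:=\lfloor e^{R/(200p)}\rfloor$. By \eqref{sparse}, for
any given absolute constant $C_0$ we can choose $c_2$ so that
\begin{equation}\label{Mlarge}
C_0p^2m^2\le M^\kappa .
\end{equation}
Write $\Gamma_{jl}:=\Gamma(A_j,A_l)$. Let $\cF\subset[0,1]^p$ have at most $4p$ elements. We say that
an index $j$ is {\it tied} for $u\in[0,1]^p$ if, for some $l$ and some $h\in\Gamma_{jl}$, one of the
following holds:
\begin{itemize}
\item[(a)] $|u_j-hx|\le1/M$ for some $x\in\{2,3,4\}\cup\{u'_l\mid u'\in\cF\}$;
\item[(b)] $|u_j-hu_l|\le1/M$ and $(l,h)\ne(j,\mathrm{id})$.
\end{itemize}

\smallskip\noindent{\it Step 1: the points for which all indices are tied meet at most
$M^{(1/2+\kappa)p}$ cubes.}
There are at most $(8p^2m)^p$ ways to choose one condition for each $j$. Fix such a choice, and put
$j^*:=0$ in case (a) and $j^*:=l$ in case (b).

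We divide the indices into singletons, stars and cycles. Initially all indices are unassigned. Suppose
that some unassigned $j$ is not of the form $l^*$ with $l$ unassigned. If $j^*=0$, make $j$ a singleton.
If $j^*$ is the center of a star, add $j$ to that star as a leaf. If $j^*$ is unassigned, form a new
star with center $j^*$ and leaf $j$. There is no other case, because no unassigned index points to a
leaf or a singleton. When this process stops, $j\mapsto j^*$ permutes the unassigned indices, and we
split them into cycles.

We claim that the coordinates in a group of $n$ indices lie in at most $C^n(mM)^{n/2}$ cubes.
\begin{itemize}
\item A singleton lies in $O(1)$ grid intervals.
\item In a star we have $n\ge2$. As the central coordinate runs through $[0,1]$, each of its $n-1$
M\"obius images passes each grid point of $[-1,2]$ at most once. This gives at most $C^nM$ cubes.
\item In a cycle with $n\ge2$, each condition allows $O(M)$ pairs of grid intervals, for the same
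reason. The number of cubes is at most the trace of a product of $n$ zero-one matrices, each of
Hilbert--Schmidt norm $O(M^{1/2})$. So it is at most $C^nM^{n/2}$.
\item In a cycle with $n=1$ we have $|hu_j-u_j|\le1/M$, where
$h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is hyperbolic with translation length
$\ell\ge1/m$. From $2h=(\tr h)I+(h-h^{-1})$ and $\|h-h^{-1}\|\ge2\sinh(\ell/2)$, we get
$\|h-h^{-1}\|\ge\tanh(\ell/2)\|h\|$. Thus the polynomial $-cx^2+(a-d)x+b$ has a coefficient of size
$\gg\|h\|/m$, while its value at $u_j$ is $O(\|h\|/M)$. This confines $u_j$ to at most two intervals of
length $O((m/M)^{1/2})$, which meet $O((mM)^{1/2})$ grid intervals.
\end{itemize}
The total number of cubes is at most $(Cp^2m^2)^pM^{p/2}$, and Step 1 follows from \eqref{Mlarge}.

\smallskip\noindent{\it Step 2.}
Suppose that $E$ meets more cubes than stated, and put $n:=4p+1$. By Step 1, we can successively choose
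$u^{(1)},\dots,u^{(n)}\in E$ such that some index $j_a$ is not tied for $u^{(a)}$ with respect to
$\cF=\{u^{(1)},\dots,u^{(a-1)}\}$. Let $y_a\in V^*$ be the sum which shows that $u^{(a)}\in E$. Let
$\xi_a$ be the vector of Lemma \ref{test} for $A=A_{j_a}$ and $u_0=u^{(a)}_{j_a}$.

In the formula of Lemma \ref{test} for $\la y_b,\xi_a\ra$, all the main terms vanish if $b<a$. If $b=a$,
only the term with index $j_a$ and $h=\mathrm{id}$ survives, and it equals the weight of that index.
Using \eqref{Mlarge}, we obtain
\[
|\la y_b,\xi_a\ra|\le M^4,\qquad|\la y_a,\xi_a\ra|\ge\tfrac14,\qquad
|\la y_b,\xi_a\ra|\le M^4e^{-R/4}\quad(b<a).
\]
Since $n\le M$ and $e^{R/4}\ge M^{50p}\ge M^{10n}$, it follows that
\[
|\det(\la y_b,\xi_a\ra)|\ge4^{-n}-n!\,M^{4n}e^{-R/4}\ge\tfrac12\,4^{-n}.
\]
On the other hand, all $y_b$ are within $\vartheta$ of a space of dimension less than $n$. So the
determinant is $O_{X,p,M}(\vartheta)$ for $\vartheta\le1$. This is a contradiction if $\vartheta$ is
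small in terms of $X$, $p$ and $M$.
\end{proof}

In the rest of this section, implied constants may depend on $X$ and on the fixed parameters.

\begin{lem}\label{multi}
Let $p,\kappa,\eta$ be as in Lemma \ref{local}. Let $I_1,\dots,I_p$ be bounded intervals,
$0<\delta\le\Delta$, and $W_0\subset V^*$ a subspace with $\dim W_0\le p$. Consider the points
$x\in\prod I_j$ for which there are real $w_j$ with
\[
\tfrac12\Delta\le|w_j||I_j|\le\Delta,\qquad\dist\Big(\sum_jw_jv(x_j),W_0\Big)\le\delta .
\]
They can be covered by $O((\Delta/\delta)^{(1/2+\kappa)p})$ boxes with sides at most
$(\delta/\Delta)|I_j|$. The implied constant depends only on $X$, $p$ and $\kappa$.
\end{lem}

\begin{proof}
Subdivide $\prod I_j$ repeatedly, cutting each side into $M$ equal parts. A box of generation $n$ is
$\prod A_j[0,1]$, where $A_j$ has slope $M^{-n}|I_j|$. Let $W$ be the span of $W_0$ and the $3p$ vectors
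$v(A_j2),v(A_j3),v(A_j4)$. For $x_j=A_ju_j$, we have
\[
\frac{M^n}\Delta\sum_jw_jv(x_j)\equiv\sum_j\frac{w_j|I_j|}\Delta D_{u_j}(A_j^*v)\pmod W .
\]
As long as $M^n\delta/\Delta\le\vartheta$, Lemma \ref{local} shows that the points in question meet at
most $M^{(1/2+\kappa)p}$ children of this box. At the first generation for which this inequality fails,
$M^n\asymp\Delta/\delta$, and $O(1)$ further subdivisions finish the proof.
\end{proof}

\subsection{An oscillatory matrix}

\begin{lem}\label{broad}
Let $B$ be a matrix with at most $N$ rows and at most $N$ columns, and let its rows and its columns be
divided into classes. Let $b$ be the largest operator norm of a submatrix formed by one class of rows or
by one class of columns. There are coordinate projections $P$ and $P'$, onto a union of row classes and
a union of column classes respectively, such that for every $q\ge1$
\[
\|B\|\ll_qb\sqrt{\log2N}+\|\Pi\|^{1/2q},\qquad
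\Pi:=B^*P_1BP'_1B^*P_2BP_2'\cdots P'_{q-1}B^*P_qB .
\]
Here $(P_j,P_j')=(P,P')$ for odd $j$, and $(P_j,P_j')=(1-P,1-P')$ for even $j$.
\end{lem}

\begin{proof}
For Hermitian matrices $H_I$ of size at most $N$ and independent random signs, the matrix Khintchine
inequality \cite[Theorem 4.1.1]{Tr} states that
$\bE\|\sum\pm H_I\|\le(2\log2N)^{1/2}\|\sum H_I^2\|^{1/2}$. Take $H_I=B^*1_IB$, where $1_I$ is the
projection onto the row class $I$. Then $\sum H_I=B^*B$ and $\sum H_I^2\le b^2B^*B$. Choose signs for
which the norm is at most its mean, and let $P$ correspond to the plus signs. Then
\[
\|B^*P_jB-\tfrac12B^*B\|\ll b\|B\|\sqrt{\log2N}.
\]
In the same way we find $P'$ with this bound for $BP'_jB^*-\frac12BB^*$. Replacing the projections in
$\Pi$ by $\frac12$ one at a time, we get
\[
2^{1-2q}\|B\|^{2q}\le\|\Pi\|+O_q\big(b\|B\|^{2q-1}\sqrt{\log2N}\big),
\]
and the lemma follows.
\end{proof}

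For $x\ne y$, put
\[
c(x,y):=\frac{v(x)-v(y)}{x-y}\in V^* .
\]
This is the differential of $\log|f_\tau(x)-f_\tau(y)|$. Let $\chi$ be the convolution square of the
indicator function of the ball of radius $\frac12$ about $0$ in $V^*$, normalized by $\chi(0)=1$. It is
continuous and positive definite, takes values in $[0,1]$, and vanishes outside the unit ball. Given
$0<\kappa<\frac1{10}$ and a large $N$, put
\[
Q:=\lceil N^\kappa\rceil,\qquad\delta:=Q/N,
\]
and let $\xi$ be a random vector in $V$ with
\begin{equation}\label{xi}
\bE\,e^{i\la y,\xi\ra}=\chi(y/\delta)\qquad(y\in V^*).
\end{equation}

\begin{prop}\label{matrix}
Let $q\ge1/\kappa$ be an integer and $\eta\le c_2\kappa(4q)^{-2}$. Fix disjoint compact intervals $I_0$
and $J_0$. Take a family of points $x\in I_0$ and a family of points $y\in J_0$, each with $O(1)$ members
in any interval of length $1/N$. Then the matrix $B=(e^{i\la c(x,y),\xi\ra})_{x,y}$ satisfies
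\[
(\bE\|B\|^{4q})^{1/4q}\ll N^{1/2+8\kappa}.
\]
\end{prop}

\begin{proof}
For intervals $I\subset I_0$ and $J\subset J_0$, let $B_{IJ}$ be the corresponding submatrix. Let
$\Theta(\lambda)$ be the supremum of $(\bE\|B_{IJ}\|^{4q})^{1/4q}$ over $|I||J|\le\lambda$. Bounding
the operator norm by the Hilbert--Schmidt norm gives
\begin{equation}\label{base}
\Theta(Q^3/N)\ll Q^{3/2}N^{1/2}.
\end{equation}
We shall prove that
\begin{equation}\label{rec}
\Theta(\lambda)\ll Q^{1/4q}\sqrt{\log N}\,\Theta(\lambda/Q)+N^{1/2+7\kappa}.
\end{equation}
Starting from $\lambda=|I_0||J_0|$, we reach the range of \eqref{base} after $\lfloor1/\kappa\rfloor$
applications of \eqref{rec}. The accumulated factor is $N^{1/4q+o(1)}\ll N^\kappa$, so the proposition
will follow.

By \eqref{base} and monotonicity, it suffices to consider $I,J$ with $\lambda=|I||J|>Q^3/N$. Cut both
intervals into $Q$ equal pieces. Split $B_{IJ}$ into four matrices according to the parities of the
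positions of the pieces, and apply Lemma \ref{broad} to each, with the pieces as classes. The number $b$
is at most the maximum of $2Q$ norms, each of which is controlled by $\Theta(\lambda/Q)$. This gives the
first term of \eqref{rec}.

The entries of $\Pi$ are sums of $e^{i\la\Phi(x),\xi\ra}$ over paths $x=(x_0,\dots,x_{2q})$, where
\[
\Phi(x):=\sum_{j=1}^{2q}(-1)^jc(x_{j-1},x_j),
\]
and $x_j\in I$ for odd $j$, $x_j\in J$ for even $j$. For $2\le j\le2q-2$, the projections force
$x_{j-1}$ and $x_{j+1}$ into different pieces of the same parity. Group the paths with this property
according to the four members $x_0,x_1,x_{2q-1},x_{2q}$ and the pieces containing the other members.
There are $O(N^4Q^{2q})$ groups. Each occurs in $\Pi$ entirely or not at all. Thus
$\|\Pi\|\le\sum|\Sigma|$, where $\Sigma$ runs over the sums over all the groups. This bound does not
depend on the projections.

Fix a group. By \eqref{xi}, $\bE|\Sigma|^2$ is at most the number of pairs of its paths with
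$\|\Phi(x)-\Phi(x')\|\le\delta$. Such a pair has $p:=4q-6$ free members, of which $2q-4$ lie in $I$ and
$2q-2$ in $J$. Let $W_0$ be the span of the values of $v$ at the four fixed members. Modulo $W_0$, the
vector $\Phi(x)-\Phi(x')$ is a linear combination of the values of $v$ at the free members. The
coefficient belonging to $x_j$ is
\[
w=\pm\frac{x_{j-1}-x_{j+1}}{(x_j-x_{j-1})(x_j-x_{j+1})},
\]
and similarly for $x_j'$. If $x_j\in I$, then $|J|/Q\ll|w|\ll|J|$. So $\Delta\le|w||I|\ll Q\Delta$,
where $\Delta$ is a small constant times $\lambda/Q$. Note that $\delta\le\Delta\ll N\lambda\delta$. By
repeated bisection of $I$ we find an interval $I'\ni x_j$ with $\frac12\Delta\le|w||I'|\le\Delta$, and
there are $O(Q)$ possibilities for $I'$. The same holds with $I$ and $J$ interchanged.

For each of the $O(Q^p)$ choices of these intervals, Lemma \ref{multi} gives
$O((N\lambda)^{p/2}N^{\kappa p})$ boxes. A side lying in $I$ has length $O(Q^2/(N|J|))$, so it contains
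$O(Q^2/|J|)$ members of the family. A side lying in $J$ contains $O(Q^2/|I|)$ members. As
$|J|/|I|\ll N$, a box contains $O(Q^{2p}N\lambda^{-p/2})$ pairs of paths. Therefore
\[
\bE|\Sigma|^2\ll Q^{3p}N^{1+(1/2+\kappa)p}\ll N^{1+(1/2+4\kappa)p}.
\]
Summing over the groups, we obtain
\[
\Big(\bE\Big(\sum|\Sigma|\Big)^2\Big)^{1/2}\ll N^4Q^{2q}N^{1/2+(1/2+4\kappa)(2q-3)}
\ll N^{3+2q(1/2+5\kappa)}.
\]
Since $3/(2q)\le2\kappa$, taking the $2q$-th root gives the second term of \eqref{rec}.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}

We may assume that $L$ is large. Put
\[
n:=\lceil4/\beta\rceil,\qquad N:=e^{L/n},\qquad\kappa:=\beta/32,\qquad q:=\max(kn,\lceil1/\kappa\rceil).
\]
Then $q\ll k/\beta$ with an absolute constant, so Proposition \ref{matrix} applies if $c_1$ is small.

The set of $F\in\psl$ with $F0\ne\infty$ and $F\infty\ne\infty$ is open. It meets every coset
$\Gamma F'$, because the orbit $\Gamma\infty$ is infinite. As $\Gamma$ is cocompact, this set contains a
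compact set $\cK$ with $\Gamma\cK=\psl$. Let $a(u)$ be the map $z\mapsto e^uz$, and put
\[
\cG:=\Gamma\cap\{Fa(u)F'^{-1}\mid F,F'\in\cK,\ |u-\log N|\le1\}.
\]
For $h=Fa(u)F'^{-1}\in\cG$, the compactness of $\cK$ gives
\begin{equation}\label{ends}
h\infty=F\infty+O(1/N),\qquad h^{-1}\infty=F'0+O(1/N).
\end{equation}
Similarly $hi=h\infty+O(1/N)$ and $\Im hi\asymp1/N$. Since $\Gamma i$ is uniformly discrete, only $O(1)$
elements $h\in\cG$ have $h\infty$ in a given interval of length $1/N$. The same holds for
$h^{-1}\infty$, and $\#\cG\ll N$.

Let $\gamma\in\cC$ with $|\ell_\gamma-L|\le2$. Represent it by $Fa(\ell_\gamma)F^{-1}$ with $F\in\cK$.
Choose $F_j\in\cK\cap\Gamma Fa(j\ell_\gamma/n)$ with $F_0=F_n=F$. Then
\[
\gamma=h_1\cdots h_n,\qquad h_j:=F_{j-1}a(\ell_\gamma/n)F_j^{-1}\in\cG .
\]
Different classes give different words. The points $x_j:=F_j\infty$ satisfy $h_jx_j=x_{j-1}$, and
$x_0=x_n$ is the attracting fixed point of $\gamma$. If $c_h$ denotes the lower left entry of $h$, the
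chain rule gives
\[
e^{-\ell_\gamma}=\prod_{j=1}^nh_j'(x_j)=\prod_{j=1}^nc_{h_j}^{-2}(x_j-h_j^{-1}\infty)^{-2}.
\]
This identity persists after conjugation by $f_\tau$. As $f_\tau$ fixes $\infty$, the points $x_j$ and
$h_j^{-1}\infty$ are then replaced by their images under $f_\tau$. Let $e(h)\in V^*$ be the differential
of $\log|c_h|$. Differentiating, and using \eqref{loglip} and \eqref{ends}, we obtain
\begin{equation}\label{dl}
\tfrac12d\ell_\gamma=\sum_{j=1}^n\big(e(h_j)+c(h_j^{-1}\infty,h_{j+1}\infty)\big)
+O\Big(\frac{\log N}N\Big),
\end{equation}
where $h_{n+1}:=h_1$. Here we used that $|F0-F\infty|\ge d_0$ on $\cK$ for some $d_0>0$.

Divide $\bR$ into cells of length $d_0/10$. Call $(h,h')\in\cG^2$ {\it separated} if the cells
containing $h^{-1}\infty$ and $h'\infty$ have disjoint closures. By \eqref{ends}, all the pairs
$(h_j,h_{j+1})$ above are separated. Let $S$ be the $\cG\times\cG$ matrix whose entry is
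\[
\exp\big(i\la e(h)+c(h^{-1}\infty,h'\infty),\xi\ra\big)
\]
if $(h,h')$ is separated, and $0$ otherwise. Up to a diagonal unitary factor, $S$ is a sum of $O(1)$
matrices of the kind in Proposition \ref{matrix}, extended by zeros. Since $2kn\le4q$,
\[
\bE|\tr S^n|^{2k}\ll N^{2k}\,\bE\|S\|^{2kn}\ll N^{2k+kn(1+16\kappa)}\le e^{(1+\beta)kL}.
\]
By \eqref{xi}, the left side is a sum of non-negative terms indexed by $2k$-tuples of words. We have
$e^{-\beta L}\le1/N$ and $(\log N)/N=o(\delta)$. So, by \eqref{dl}, every tuple counted in Proposition
\ref{energy} contributes a term of size at least $\frac12$. This completes the proof.\qed

\section{Proof of the universality theorem}

Fix $0<\alpha<\frac12$, and put
\[
\beta:=\alpha^2/8,\qquad k:=\lceil2/\beta^2\rceil .
\]
Choose the absolute constant $c_0$ so that $c_0\alpha^{14}\le c_1\beta^3k^{-2}$. From now on ``sparse''
means $c_0\alpha^{14}$-sparse. Proposition \ref{energy} applies to every sparse surface, both for this
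$k$ and for $k=1$.

\subsection{Linearly independent blocks of lengths}

Let $\Lambda$ be the additive group generated by the real analytic functions $\ell_\gamma$ on $\cT_g$.
We sort these functions by the quadratic fields that their exponentials generate. For the modular group
this idea appears in Rudnick \cite{Ru1} and is used in \cite{Ha}; see also Prasad--Rapinchuk \cite{PR}.

\begin{lem}\label{blocks}
There is a partition of $\cC$ into blocks $b$ with the following properties.

\noindent(1) $\Lambda=\bigoplus_b\Lambda_b$, where $\Lambda_b$ is generated by the $\ell_\gamma$ with
$\gamma\in b$.

\noindent(2) No non-zero element of $\Lambda$ is constant.

\noindent(3) For fixed $X$ and $L\ge1$, the classes $\gamma\in b$ with $\ell_\gamma(X)\le L$ give
$O(L^C)$ different functions $\ell_\gamma$. Both constants are independent of $b$.
\end{lem}

\begin{proof}
The affine variety $\cR:=\mathrm{Hom}(\Gamma,\mathrm{SL}_2(\bC))$ is irreducible of dimension $6g-3$
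\cite{RBC}. Let $\cU$ be a connected component of the set of lifts to $\mathrm{SL}_2(\bR)$ of the
representations belonging to $\cT_g$. It is a real analytic manifold of dimension $6g-3$ which maps onto
$\cT_g$, and it is therefore Zariski dense in $\cR$. So the coordinate ring $\cA$ of $\cR$ embeds into
the integral domain of complex valued real analytic functions on $\cU$. We work in the fraction field of
this domain. Let $\mathbb{K}$ be the fraction field of $\cA$. The function $N_\gamma:=e^{\ell_\gamma}$
satisfies
\begin{equation}\label{quad}
N_\gamma+N_\gamma^{-1}=(\tr\gamma)^2-2\in\cA .
\end{equation}
Put two classes in the same block $b$ if they give the same field
$\mathbb{K}_b:=\mathbb{K}(N_\gamma)$. This field has degree at most two over $\mathbb{K}$.

(1) Suppose that a finite sum $\sum\lambda_b$ with $\lambda_b\in\Lambda_b$ vanishes, and put
$u_b:=e^{\lambda_b}$. Let $G$ be the Galois group of the compositum of the fields involved. These fields
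correspond to distinct characters $\chi_b:G\to\{\pm1\}$, and \eqref{quad} gives
$\varsigma(u_b)=u_b^{\chi_b(\varsigma)}$ for $\varsigma\in G$. Apply the homomorphism
$u\mapsto\prod_\varsigma\varsigma(u)^{\chi_b(\varsigma)}$ to the relation $\prod u_{b'}=1$. The result
is $u_b^{\#G}=1$, so $\lambda_b=0$.

(2) The ring generated by $\cA$ and all $N_\gamma^{\pm1}$ is integral over $\cA$. Evaluation at the
trivial representation therefore extends to a $\bC$-algebra homomorphism from this ring to $\bC$. By
\eqref{quad}, it sends every $N_\gamma$ to $1$. Hence, if $\lambda\in\Lambda$ is constant, then
$e^\lambda=1$.

(3) Let $\bar\cR$ be the normalization of a projective closure of $\cR$, and suppose that it has $e$
prime divisors at infinity. The normalization of $\bar\cR$ in $\mathbb{K}_b$ has at most $2e$ prime
divisors above them. These support the divisor of $N_\gamma$ for $\gamma\in b$, since $N_\gamma^{\pm1}$
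are integral over $\cA$. If $\ell_\gamma(X)\le L$, then $\gamma$ is represented by a word of length
$O(L)$ in fixed generators, so $\tr\gamma$ is a polynomial of degree $O(L)$ in their entries. By
\eqref{quad}, the coefficients of the divisor of $N_\gamma$ are $O(L)$. This leaves $O(L^{2e})$
divisors. Two functions $N_\gamma$ with the same divisor have a constant ratio, and are equal by (2).
\end{proof}

Call $X$ {\it generic} if $\lambda(X)\ne0$ and $d\lambda(X)\ne0$ for all $0\ne\lambda\in\Lambda$. By
Lemma \ref{blocks}(2) and analyticity, almost every $X$ is generic. For such $X$, evaluation identifies
$\Lambda$ with the subgroup of $\bR$ generated by the lengths.

\begin{lem}\label{ABC}
If $X$ is generic and sparse, then the series $\sum a_\gamma e^{-s\ell_\gamma(X)}$ satisfies (A), (B)
and (C) of Section 2 with $\sigma_1=\frac12+\alpha$.
\end{lem}

\begin{proof}
Condition (A) is Lemma \ref{blocks}(1). Condition (C) follows from \eqref{pgt} for $\delta<\frac14$,
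since $a_\gamma\ge1$ for primitive $\gamma$. For (B), let $n_b(L)$ be the number of $\gamma\in b$ with
$|\ell_\gamma(X)-L|\le1$. By Lemma \ref{blocks}(3) and Cauchy's inequality, $\sum_bn_b(L)^2$ is at most
$O(L^C)$ times the number of pairs in this range with the same length function. Proposition
\ref{energy} with $k=1$ gives $\sum_bn_b(L)^2\ll L^Ce^{(1+\beta)L}$. The $a_\gamma$ are bounded, so by
Minkowski's inequality the square root of the sum in (B) is
$\ll\sum_{L\ge1}L^{C/2}e^{(\beta/2-\alpha)L}<\infty$.
\end{proof}

\subsection{Partial Dirichlet series}

We use the real analytic charts of $\cT_g$ given by Beltrami coefficients $\sum z_j\nu_j$ with
$z\in\bR^{6g-6}$ small, where the $\nu_j$ represent a basis of a tangent space. For small complex $z$
the deformed group is quasi-Fuchsian and depends analytically on $z$ \cite{AB}. Thus all $\ell_\gamma$
extend to analytic functions with positive real part on one complex neighborhood. By the inequalities
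of Carath\'eodory and Cauchy, in a smaller chart we have
\begin{equation}\label{deriv}
\partial^{\mathbf a}\ell_\gamma\ll_{\mathbf a}\ell_\gamma
\end{equation}
for every multi-index $\mathbf a$, uniformly in $\gamma$.

For sparse $X$, let $C(X)<\infty$ be the least constant $\ge1$ for which the count in Proposition
\ref{energy}, taken with the Euclidean norm of the chart, is at most $C(X)e^{(1+\beta)kL}$ for all
integers $L\ge0$. It is a measurable function of $X$.

\begin{lem}\label{ball}
Let $X$ be sparse and $-1\le\sigma\le2$. Suppose that $\varrho\ll e^{-2\beta L}$ and
$\varrho t\gg e^{2\beta L}$, and that the ball of radius $2\varrho$ about $X$ lies in the chart. Then
\[
\int_{|y|\le1}|G_L(X+\varrho y,\sigma+it)|^{2k}dy\ll C(X)e^{(1+\beta)kL},
\]
with an implied constant independent of $X$ in the chart.
\end{lem}

\begin{proof}
We may assume that $L$ is large. Majorize the unit ball by a smooth function supported in $|y|\le2$, and
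expand the power. By \eqref{deriv}, only tuples with $|\ell_{\gamma_j}(X)-L|\le2$ occur, and there are
$O(e^{2kL})$ of them. Each gives an integral
\[
\int w(y)e^{-it\lambda(X+\varrho y)}dy,\qquad
\lambda=\ell_{\gamma_1}+\dots+\ell_{\gamma_k}-\ell_{\gamma_{k+1}}-\dots-\ell_{\gamma_{2k}},
\]
where $w$ is supported in $|y|\le2$ and has bounded derivatives of each order. The tuples with
$\|d\lambda(X)\|\le e^{-\beta L}$ contribute $O(C(X)e^{(1+\beta)kL})$. For any other tuple, put
$\Xi:=\varrho t\|d\lambda(X)\|\gg e^{\beta L}$. The gradient of the phase at $y=0$ has norm $\Xi$. By
\eqref{deriv}, its derivatives of each order $\ge2$ are $O(t\varrho^2L)=o(\Xi)$. Repeated integration by
parts bounds the integral by $O_A(\Xi^{-A})$ for any $A$. So these tuples contribute $O(1)$ in total.
\end{proof}

\begin{prop}\label{pointwise}
For almost every sparse $X$ and every $A>0$,
\[
G_L(X,\sigma+it)\ll_{X,A}e^{(1/2+4\beta)L}+(1+|t|)^{-A}e^L\qquad(0\le\sigma\le1,\ |t|\le e^{L/\beta}).
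\]
\end{prop}

\begin{proof}
By conjugation we may take $t\ge0$, and for $t\le2e^{4\beta L}$ the bound is Lemma \ref{explicit}(1).
Let $G_L^*(X)$ be the maximum of $|G_L(X,s)|$ over $0\le\sigma\le1$ and
$2e^{4\beta L}\le t\le e^{L/\beta}$.

Let $E$ be the set of sparse $X$ in a compact part of a chart for which $C(X)$ is below a given bound.
Countably many such sets cover all sparse surfaces. Cover $E$ with bounded overlap by balls of radius
$e^{-2\beta L}$ centered in $E$. For large $L$, Lemma \ref{ball} gives
$\int_E|G_L(X,s)|^{2k}dX\ll e^{(1+\beta)kL}$ when $-1\le\sigma\le2$ and $t\ge e^{4\beta L}$. Since
$|G_L|^{2k}$ is subharmonic in $s$, it follows that
\[
\int_EG_L^*(X)^{2k}dX\ll e^{L/\beta}e^{(1+\beta)kL}.
\]
The set of $X\in E$ with $G_L^*(X)>e^{(1/2+\beta)L}$ thus has measure
$O(e^{(1/\beta-\beta k)L})=O(e^{-L})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

Let $U$ be an open rectangle with closure in $D_\alpha$, and let $\cH$ be as in Section 2. For large
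$\tau$, define elements of $\cH$ by
\[
W(X,\tau):=-\log Z_X(s+i\tau),\qquad W_Y(X,\tau):=\sum_{L\le Y}P_L(X,s+i\tau).
\]

\begin{lem}\label{tail}
Suppose that $X$ satisfies the bound of Proposition \ref{pointwise}, and let $\alpha\le\theta\le1$. Then
\[
\limsup_{T\to\infty}\frac1{T^\theta}\int_T^{T+T^\theta}\|W(X,\tau)-W_Y(X,\tau)\|^2d\tau\ll e^{-\alpha Y}.
\]
\end{lem}

\begin{proof}
Put $Y_T:=\lfloor(2/\alpha)\log T\rfloor$. By Lemma \ref{explicit}(2), $W-W_{Y_T}=O(1/T)$. By
Minkowski's inequality, it is enough to show that
\begin{equation}\label{ms}
\frac1{T^\theta}\int_T^{T+T^\theta}|G_L(X,s+i\tau)|^2d\tau\ll e^{(1+8\beta)L}\qquad(s\in U,\ L\le Y_T).
\end{equation}
Indeed, the mean square of $P_L$ is then $O(e^{(8\beta-2\alpha)L})=O(e^{-\alpha L})$.

If $e^L>T^\theta$, then $e^{L/\beta}>T^{8/\alpha}>3T$, and \eqref{ms} follows from Proposition
\ref{pointwise} with $A=2/\alpha$. Suppose that $e^L\le T^\theta$. As a function of $t$,
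$G_L(X,\sigma+it)$ is an exponential sum with non-negative coefficients. The weight
$\max(0,1-e^{-L}|t|)$ has a non-negative Fourier transform. So translating this weight cannot increase
its integral against $|G_L|^2$. For any interval $I$ of length $e^L$, we deduce that
\[
\int_I|G_L(X,\sigma+it)|^2dt\le2\int_{-e^L}^{e^L}|G_L(X,\sigma+it)|^2dt\ll e^Le^{(1+8\beta)L},
\]
again by Proposition \ref{pointwise}. Covering the range of integration by such intervals gives
\eqref{ms}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $\Lambda^{(j)}$ be the group $\Lambda$ for $\cT_{g_j}$, and let $\Omega^{(j)}$ be its character
group. After removing a null set of tuples, we may assume that each $X_j$ is generic and satisfies
Proposition \ref{pointwise}. By Lemma \ref{blocks}(2), we may also assume that
$\sum_j\lambda_j(X_j)\ne0$ for every non-zero $(\lambda_j)\in\bigoplus\Lambda^{(j)}$. None of these
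conditions involves $K_j$, $f_j$, $\theta$ or $\epsilon$.

Take $U$ containing all $K_j$, and let $\tau$ be uniformly distributed in $[T,T+T^\theta]$. By Weyl's
criterion, the tuple of characters $\lambda\mapsto e^{-i\tau\lambda(X_j)}$ becomes equidistributed in
$\prod\Omega^{(j)}$ as $T\to\infty$. Hence $(W_Y(X_j,\tau))_j$ converges in law to the tuple of
independent random functions $F_Y(X_j,\omega_j)$, where
\begin{equation}\label{FY}
F_Y(X,\omega):=\sum_{L\le Y}\sum_{\gamma\in\cC}
a_\gamma\psi(\ell_\gamma(X)-L)\,\omega(\ell_\gamma)e^{-s\ell_\gamma(X)}.
\end{equation}
By Lemma \ref{ABC} and Proposition \ref{support}, this tuple has a limit as $Y\to\infty$, which lies in
any non-empty open subset of $\cH^r$ with positive probability. By Lemmas \ref{tail} and \ref{weak},
\[
\liminf_{T\to\infty}\mathbb{P}\big((W(X_j,\tau))_j\in O\big)>0
\]
for every non-empty open $O\subset\cH^r$. Take
\[
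O:=\Big\{(h_j)\in\cH^r\ \Big|\ \max_j\max_{s\in K_j}|e^{-h_j(s)}-f_j(s)|<\epsilon\Big\}.
\]
This set is open. As $K_j$ has connected complement, $f_j$ has a continuous logarithm on $K_j$, which is
analytic in the interior. By Mergelyan's theorem it is a uniform limit of polynomials, so $O$ is not
empty. This proves the second assertion, and the first is a consequence of the case $r=\theta=1$.\qed

\subsection{Proof of Corollary \ref{cor}}

Put $R:=\frac1{10}\log g$. Monk and Thomas \cite{MT} proved that a random surface is
$(\frac12\log g)$-tangle-free with probability tending to $1$. They also proved that, on such a surface,
all geodesic loops of length less than $\frac14\log g$ at a given point are homotopic to powers of the
shortest one. By Mirzakhani \cite[Theorem 4.2]{Mir}, the probability that $\sys(X)<1/\log g$ is
$O((\log g)^{-2})$. So, with probability tending to $1$,
\[
m_X(R)\le\max_w\#\{\gamma\in\Gamma\mid d(w,\gamma w)\le2R\}\le1+\frac{4R}{\sys(X)}\le(\log g)^2 .
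\]
For $\alpha=(\log g)^{-1/15}$ and $\eta=c_0\alpha^{14}$, we have
$\eta R=\frac{c_0}{10}(\log g)^{1/15}$. Thus \eqref{sparse} holds for large $g$, and Theorem
\ref{thm1} applies.\qed

\section{Proof of Theorem \ref{thm2}}

We prove the theorem for every generic sparse $X$. Take $U\supset K$, and let $X'$ be uniformly
distributed in $B(X,t^{\alpha-1})$. Write $X'=X+t^{\alpha-1}y$ in a chart. As $t\to\infty$, the vector
$y$ stays bounded, and its density stays bounded and converges in $L^1$ to the uniform density on an
ellipsoid.

For $0\ne\lambda\in\Lambda$, we have
\[
t\lambda(X')=t\lambda(X)+t^\alpha\la d\lambda(X),y\ra+O_\lambda(t^{2\alpha-1}).
\]
Since $d\lambda(X)\ne0$ and $\alpha<\frac12$, the Riemann--Lebesgue lemma shows that
$\bE e^{-it\lambda(X')}\to0$. So the character $\lambda\mapsto e^{-it\lambda(X')}$ becomes
equidistributed in $\Omega$. As $X'\to X$, it follows that $W_Y(X',t)$ converges in law to the function
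$F_Y(X,\omega)$ of \eqref{FY}.

Next put $Y_t:=\lfloor(2/\alpha)\log t\rfloor$. Lemma \ref{explicit}(2) gives
$W(X',t)-W_{Y_t}(X',t)=O(1/t)$, uniformly in $X'$. For $L\le Y_t$ we have
$e^{2\beta L}\le t^{\alpha/2}$, so Lemma \ref{ball} applies with $\varrho$ a constant multiple of
$t^{\alpha-1}$. Together with H\"older's inequality, it gives
\[
\bE|P_L(X',s+it)|^2\ll e^{(\beta-2\alpha)L}\le e^{-\alpha L}\qquad(s\in U,\ L\le Y_t).
\]
By Minkowski's inequality,
\[
\limsup_{t\to\infty}\bE\|W(X',t)-W_Y(X',t)\|^2\ll e^{-\alpha Y}.
\]
Lemma \ref{ABC}, Proposition \ref{support} and Lemma \ref{weak} now show that
$\liminf_{t\to\infty}\mathbb{P}(W(X',t)\in O)>0$ for every non-empty open $O\subset\cH$. Choosing $O$ as
in the proof of Theorem \ref{thm1}, with $r=1$, completes the proof.\qed

\end{document}
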